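# Intertwining Currents on Asymmetric Orbifolds of Arbitrary Narain Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the currents which connect untwisted and twisted strings on asymmetric $\mathbf Z_N$-orbifolds whose twist rotates only the left-movers, with no fixed direction for any nontrivial power. The order $N$ and the Narain lattice are arbitrary. Such currents exist for exactly 33 pairs $(N,D)$, where $D$ is the dimension, and their number depends on the lattice only through one determinant. We find the dimension and the rank of the enlarged symmetry for every model and decide which models are torus models. All those with $D<16$ are. The exceptions include models with $E_8$ at level 2 and $SU(2)$ at level 16. For prime $N$ the torus criterion is extended to arbitrary shifts and fixed directions.

## 1. Introduction

Orbifolds [1] are exactly solvable string compactifications, and they remain so when the left- and right-movers are twisted differently [2]. Such asymmetric orbifolds allow a new kind of symmetry. If the right-movers are not twisted, a twisted sector may contain physical states of conformal weight (1,0). Their vertex operators are conserved currents which turn untwisted strings into twisted ones. The left-moving symmetry $G_0$ which survives the orbifold projection then grows to a larger symmetry $G'$.

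Imamura, Sakamoto, Sasada and Tabuse [3] studied these intertwining currents for left-moving $\mathbf Z_N$-twists whose nontrivial powers have no fixed direction. They used Narain lattices built from root lattices and found $G'$ model by model, mostly by rewriting a Weyl group twist as a shift. Currents occurred only for $D\le24$ in their examples, and the orders 14, 21, 25 and 26 were left without a model. They also found one twist outside the Weyl group whose orbifold nevertheless appeared to be a torus model.

Two parts of the problem have since been treated in the theory of vertex operator algebras. For self-dual lattices of rank 24 there are general formulae for the dimension and rank of $G'$ [4,5]. For lattices without roots, Shimakura, Lam and Chen [6,7] studied automorphisms of the invariant algebra which exchange untwisted and twisted modules, and related them to the Leech lattice. More recently Volpato [8], building on ref. [9], showed that a twisted state of weight $h<1$ which is a singlet of the invariant currents must have $h=1-1/N$, and that the theory is then its own orbifold. His theorem concerns non-anomalous symmetries of holomorphic theories. These results leave open the general lattice, which has roots and is not self-dual.

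In this paper we solve the bosonic problem of ref. [3] for every Narain lattice and every $N$. Intertwining currents exist exactly for the 33 pairs $(N,D)$ of table 1, so that $D\le24$ and $N\le39$. A single formula, eq. (2.7), gives $\dim G'$. We determine the rank of $G'$ in all cases and obtain a necessary and sufficient condition for the orbifold to be a torus model, stated in subsect. 5.4. We use the standard facts that a level-matched cyclic orbifold is a unitary modular invariant theory [2,10], and that its (1,0) states form a compact Lie algebra with positive integer levels.

In sect. 2 we find the allowed $(N,D)$ and count the currents. In sect. 3 we split a twist into a shift and a rotation of a lattice without roots, and constrain the rotation. In sect. 4 we reduce the torus-orbifold equivalence to a count of neutral currents, which is carried out in sect. 5. In sect. 6 we allow fixed directions and shifts. Sect. 7 contains a discussion, and some traces are computed in an appendix.

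## 2. Asymmetric $\mathbf Z_N$-Orbifolds

### 2.1. The models

Let $\Gamma$ be an even self-dual lattice of signature $(D,D)$, with momenta $P=(p_L,p_R)$. Consider an automorphism
$$g:(X_L,X_R)\to(UX_L,X_R),\tag{2.1}$$
where $U$ has order $N\ge2$ and none of $U,\dots,U^{N-1}$ has the eigenvalue 1. The characteristic polynomial of $U$ is then $\Phi_N^{\,n}$, where $\Phi_N$ is the cyclotomic polynomial and $n=D/\varphi(N)$.

Let $L$ and $\Gamma_0$ be the sublattices of purely left-moving and purely right-moving momenta. Since $(1-g)\Gamma\subset L$, both have rank $D$. By self-duality $p_L$ ranges over $L^*$, $p_R$ ranges over $\Gamma_0^*$, and $\det L=\det\Gamma_0$. Hence
$$(1-U)L^*\subset L.\tag{2.2}$$
Conversely, any even lattice $L$ with an isometry obeying (2.2) is realized in
$$\Gamma(L)=\{(p_L,p_R)\in L^*\oplus L^*\mid p_L-p_R\in L\}.$$
We write $R$ for the set of roots (vectors of norm 2) of $L$, $W$ for its Weyl group and $\rho$ for its Weyl vector. The set $R$ need not span $L$ and may be empty.

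A lift $\hat\nu$ of a lattice automorphism $\nu$ to the Hilbert space is called *standard* if it fixes the vertex operators of all $\nu$-invariant momenta. If $\nu$ has order $m$, then [11]
$$\hat\nu^m=1\quad(m\text{ odd}),\qquad \hat\nu^m=(-1)^{P\cdot\nu^{m/2}P}\quad(m\text{ even}).\tag{2.3}$$
We take $g$ to be standard, which is the assumption of ref. [3] that twisted momenta lie on $\Gamma_0^*$. Two standard lifts of $g$ differ by a factor $e^{2\pi ix\cdot p_L}$. They are conjugate because $1-U$ is invertible.

Let $N_\ell$ be the order of $U^\ell$. The ground states of the $g^\ell$-sector with $p_R=0$ have weight $(h(N_\ell),0)$ and degeneracy $d_\ell$, where [2]
$$h(M)=\frac{D}{4\varphi(M)}\sum_{\substack{0<m<M\\(m,M)=1}}\frac mM\Big(1-\frac mM\Big),\qquad d_\ell^{\,2}=\frac{\det(1-U^\ell)}{\det L}.$$
By a *model* we mean a pair $(\Gamma,g)$ which obeys the level matching conditions
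$$N_\ell\,h(N_\ell)\in\mathbf Z,\qquad N_\ell\,p_R^2\in2\mathbf Z\quad\text{for all }p_R\in\Gamma_0^*\tag{2.4}$$
for $0<\ell<N$. By (2.3) they imply $g^N=1$. We put $h=h(N)$ and $d=d_1$, and call the $g^\ell$-sector *primitive* if $(\ell,N)=1$. Since $g^\ell=e^{2\pi i(L_0-\bar L_0)}$ in the $g^\ell$-sector, every (1,0) state of a primitive sector is physical.

If $N$ is a power of a prime $p$, then $\Phi_N(1)=p$. By (2.2), $L^*/L\cong(\mathbf Z_p)^a$ for some $a$, and $d=p^{(n-a)/2}$. For all other $N$ we have $\Phi_N(1)=1$, so that $L$ is self-dual, $d=1$ and $D$ is a multiple of 8.

### 2.2. Allowed orders and dimensions

Write $x(1-x)=\frac16-B_2(x)$ with the Bernoulli polynomial $B_2$. Möbius inversion of $\sum_{m=1}^{M}B_2(m/M)=1/(6M)$ gives
$$h(M)=\frac D{24}\Big(1-(-1)^{\omega(M)}\frac{\operatorname{rad}M}{M^2}\Big),\tag{2.5}$$
a formula also found in ref. [7]. Here $\omega(M)$ is the number of distinct primes dividing $M$, and $\operatorname{rad}M$ is their product. A twisted current requires $h(N_\ell)\le1$ for some $\ell$.

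Suppose first that $N$ is a prime power. The smallest weight is then $h>D/24$, so $D\le23$. For $N=p$ we have $h=D(p+1)/(24p)$. The conditions $h\le1$, $ph\in\mathbf Z$ and $(p-1)\mid D$ give the rows of table 1 with prime $N$. The other prime powers with $\varphi(N)\le23$ are $N=4,8,16,32,9,27,25$. For these, $Nh\in\mathbf Z$ requires $D$ to be a multiple of $16,32,64,128,18,54,20$, respectively. Only $(N,D)=(4,16)$, $(9,18)$ and $(25,20)$ remain.

Suppose next that $N$ is not a prime power. Eq. (2.5) gives $h(M)\ge5D/144$, so $D=8$, 16 or 24. With $s=N/\operatorname{rad}N$, level matching requires
$$Nh=\frac{D\,(Ns-(-1)^{\omega(N)})}{24s}\in\mathbf Z .$$
We combine this with $\varphi(N)\mid D$.

- For $D=8$ it forces $s=1$ and $3\nmid N$, so $N=10$.
- For $D=16$ it forces $s\le2$ and $3\nmid N$, so $N=10$, 20 or 34. The last is impossible, since neither $E_8^2$ nor $D_{16}^+$ has an isometry of order 17.
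- For $D=24$ it forces $s=1$. Then $N=6,10,14,15,21,26,35,39$, with two prime factors, or $N=30,42,70,78$, with three.

### 2.3. The number of currents

Let $T$ be the number of physical (1,0) states in all twisted sectors together. Put $\kappa=N(1-h)$ and define $P_n(j)$ by $\sum_jP_n(j)x^j=\prod_{m\ge1}(1-x^m)^{-n}$.

For the prime powers found above, $\kappa<p$. A primitive sector therefore has $n$ oscillators at each level $1/N,\dots,\kappa/N$, and it contains $dP_n(\kappa)$ currents. For $N=p$ there are no other twisted sectors. For $N=p^2$ there are also $p-1$ sectors of order $p$, each with $p^{n(p-1)/2}d$ ground states of weight one. The appendix shows that the traces of $g,\dots,g^{p-1}$ on these states add up to $-pn$. Thus
$$T=\begin{cases}(p-1)\,dP_n(\kappa),&N=p,\\[2pt] p(p-1)\,dP_n(\kappa)+(p-1)\big(p^{\,n(p-1)/2-1}d-n\big),&N=p^2.\end{cases}\tag{2.6}$$

For $(N,D)=(10,8)$, $(10,16)$ and $(20,16)$ the left-moving part of the orbifold is a holomorphic theory with $c=8$ or 16. Such a theory is the lattice theory of $E_8$, $E_8^2$ or $D_{16}^+$ [12]. These models are therefore torus models, with $\dim G'=248$ or 496. Their values of $T$ follow from (2.7) below.

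For $D=24$, eq. (2.5) gives $h(M)=1-1/M$ if $\omega(M)=2$, and $h(M)>1$ if $\omega(M)$ is odd. If $\omega(N)=2$, only the primitive sectors contribute, and $T=\varphi(N)n=24$. If $\omega(N)=3$, the appendix shows that every twisted (1,0) state is projected out.

In the untwisted sector no $\partial X_L$ is invariant, and $g$ permutes the root currents in orbits of length $N$. Hence $\dim G_0=|R|/N$, and
$$\dim G'=\frac{|R|}{N}+T,\tag{2.7}$$
where $T$ is given in table 1 and vanishes for all other $(N,D)$. For instance, the $\mathbf Z_9$-model on $E_6^3$ has $\dim G'=24+66=90$, in agreement with the group $SO(8)^3\times U(1)^6$ of ref. [3].

Of the 33 pairs in table 1, 27 are realized in ref. [3]. The orders $14,21,26,35,39$ are realized on the Leech lattice, which has isometries with characteristic polynomial $\Phi_N^{24/\varphi(N)}$ [13].

For $N=25$, glue $A_4^5$ by the code $C\subset\mathbf F_5^5$ of values of polynomials of degree at most one. Its dual $C^\perp\supset C$ comes from the polynomials of degree at most two, so the glued lattice is even. Take $U(x_1,\dots,x_5)=(cx_5,x_1,\dots,x_4)$, where $c$ is a Coxeter element of $A_4$. Its characteristic polynomial is $\Phi_{25}$. It acts on $\mathbf F_5^5$ as a cyclic shift, so $(1-U)C^\perp\subset C$, which is (2.2). The conditions (2.4) also hold.

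We conclude that *a model has intertwining currents if and only if $(N,D)$ appears in table 1, and every entry of the table occurs.*

## 3. Automorphisms of $\Gamma$

### 3.1. A normal form

We shall use the following fact (ref. [14], lemma 8.1, applied to the simple factors). For an automorphism of finite order of a compact Lie algebra, the centralizer of a Cartan subalgebra of the invariant subalgebra is a Cartan subalgebra of the whole algebra.

Let $\sigma$ be any symmetry of finite order of a torus model which fixes all $\bar\partial X_R$. Let $\mathfrak t$ be a Cartan subalgebra of the invariant left-moving currents. Its centralizer is a $\sigma$-stable Cartan subalgebra, and a generic element of $\mathfrak t$ selects a $\sigma$-stable Weyl chamber. Conjugating by the group generated by the left-moving currents, we may take these to be the span of the $\partial X_L$ and the fundamental chamber. Then
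$$\sigma=\hat\nu\,e^{2\pi iv\cdot P},\qquad \nu\rho=\rho,\quad\nu v=v,\tag{3.1}$$
where $\hat\nu$ is a standard lift. The space $\mathfrak t$ consists of the left-moving directions fixed by $\nu$. This normal form is familiar for holomorphic lattice theories [5].

Let $S$ be the sublattice of $\Gamma$ orthogonal to all $\nu$-invariant vectors. It is purely left-moving, and it has no roots because it is orthogonal to $\rho$. Since $S^*$ is the projection of $\Gamma$, we have $(1-\nu)S^*\subset S$. We write $h_\nu$ for the ground state weight of the $\hat\nu$-sector. Its degeneracy $d_\nu$ obeys $d_\nu^2=[S:(1-\nu)S^*]$.

For $\sigma=g$ we have $U\in W\nu$. The order of $\nu$ divides $N$, and $\nu=1$ exactly when $U\in W$. Since $g$ fixes the vertex operators of $\Gamma_0$, we may take $v\in\mathfrak t$. Let $\pi$ be the orthogonal projection onto $\mathfrak t$. In a primitive $g^\ell$-sector the states with $p_R=0$ have $\mathfrak t$-charges $\alpha$ and weights
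$$\alpha\in\pi(L)+\ell v,\qquad L_0=h_\nu+\tfrac12\alpha^2+(\text{oscillator levels}).\tag{3.2}$$
Each $\alpha$ occurs with $d_\nu$ oscillator vacua. The oscillator levels are multiples of the inverse order of $\nu$.

### 3.2. Rotations of lattices without roots

The rotation $\nu$ alone need not be level matched, and its powers may have fixed directions on $S$. To constrain it we adapt the auxiliary circle of refs. [8,9], choosing the shift on the circle so that it also cancels the anomaly.

Suppose that $\nu\ne1$ and $h_\nu<1$. Let $\hat\nu$ act on the torus model of $\Gamma(S)$, and write $1-h_\nu=s/t$ with integers $s,t$, where $t$ is a multiple of the order of $\hat\nu$. Add a boson $Y$ with momentum lattice $\Gamma(\mathbf Ze)$, where $e^2=2st$, and consider
$$\sigma'=\hat\nu\,e^{2\pi iw\cdot p_L},\qquad w=e/t .$$
This symmetry has order $t$. Its twisted sector contains $d_\nu$ states of $Y$-charge $w$ and weight $(h_\nu+w^2/2,0)=(1,0)$. All spins in this sector are congruent modulo $1/t$, so $\sigma'$ is level matched and its orbifold exists.

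A current in the $\sigma'^\ell$-sector has $Y$-charge in $\ell w+\mathbf Ze$, which does not contain zero for $0<\ell<t$. In the untwisted sector the only neutral invariant current is $\partial Y_L$, since $S$ has no roots and no direction fixed by $\nu$. Thus $\partial Y_L$ spans its own centralizer. The current algebra has rank one and contains charged currents, so it is $SU(2)$ at some level $k$. Its root $w$ has multiplicity one and $w^2=2/k$.

At level $k$ the state $(J^+_{-1})^k|0\rangle$ is nonzero. It lies in the $\sigma'^k$-sector and has weight $k=(kw)^2/2$, all of which is carried by $Y$. The $\hat\nu^k$-sector therefore contains a state of weight zero, which forces $\nu^k=1$. We have shown that
$$\nu\ne1,\ h_\nu<1\quad\Longrightarrow\quad d_\nu=1,\quad h_\nu=1-\frac1k,\quad \nu^k=1\quad\text{for some integer }k.\tag{3.3}$$

If $\nu$ has prime order $p$, then $h_\nu=(p+1)\operatorname{rank}S/(24p)$ and $(p-1)\mid\operatorname{rank}S$. The solutions of (3.3) are
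$$\begin{aligned}(p,\operatorname{rank}S;k)={}&(2,8;2),\ (2,12;4),\ (2,14;8),\ (2,15;16),\ (3,12;3),\\&(3,16;9),\ (5,16;5),\ (7,18;7),\ (11,20;11),\ (23,22;23).\end{aligned}\tag{3.4}$$
In every case, including $h_\nu\ge1$, we have $h_\nu\ge1-1/p$, that is,
$$\operatorname{rank}S\ge24\,\frac{p-1}{p+1}.\tag{3.5}$$

### 3.3. The shift vector

Suppose that $U$ preserves each irreducible component of $R$. This is true if $U\in W$. It is also true if $N$ is squarefree, for otherwise some power of $U$ of prime order would move a component and have a fixed direction.

We use a theorem of Reeder, Levy, Yu and Gross [15]. Let an automorphism of order $N$ of an irreducible root system have no fixed direction and generate a group acting freely on the roots. Then each of its lifts to the Lie algebra is conjugate, by an inner automorphism, to $\vartheta e^{2\pi i\rho/N}$. Here $\vartheta$ is the diagram automorphism in the same coset of the Weyl group, acting by permutation of the simple root generators.

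On an orbit of mutually orthogonal simple roots, $\hat\nu$ acts as $\vartheta$ for a suitable choice of generators, because it fixes their product. The only other orbit is the middle pair of a component $A_{2j}$ on which $\nu\ne1$. There $\vartheta$ acts as $-1$ on the generator belonging to the sum of the pair, while $\hat\nu$ acts as $+1$. Hence $\vartheta=\hat\nu e^{2\pi iu\cdot p_L}$, where $u$ is the sum of $(\mu_j+\mu_{j+1})/4$ over such components and the $\mu_i$ are fundamental weights.

A conjugate of $g$ thus agrees with $\hat\nu e^{2\pi i(\rho/N+u)\cdot p_L}$ on all currents. The two differ by a character of $L^*$ which is trivial on $R$. This character commutes with the conjugation, so it only changes the standard lift $g$, and all standard lifts of $g$ are conjugate. We may therefore take
$$v=\rho/N+u.\tag{3.6}$$

## 4. Torus-Orbifold Equivalence

The $D$ currents $\bar\partial X_R$ survive in the orbifold. If $\operatorname{rank}G'=D$, there are also $D$ commuting left-moving currents. Their Sugawara tensors exhaust both central charges, so by unitarity the theory consists of free bosons. Locality and modular invariance make its charge lattice even and self-dual. The converse is clear, so the orbifold is a torus model if and only if $\operatorname{rank}G'=D$. This criterion was proposed in ref. [3], and its chiral version is a theorem of ref. [16]. Our task is to compute the rank.

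The quantum $\mathbf Z_N$ symmetry of the orbifold acts on $G'$ with invariant subalgebra $G_0$. The fact quoted in subsect. 3.1 gives, as in ref. [5],
$$\operatorname{rank}G'=\dim\mathfrak t+\#\{\text{physical twisted currents neutral under }\mathfrak t\}.\tag{4.1}$$

If $U\in W$, then $\dim\mathfrak t=D$, and $g$ is conjugate to the shift $v=\rho/N$. The orbifold is the torus model of
$$\Gamma'=\bigcup_{\ell=0}^{N-1}\Big\{P\in\Gamma+\ell(v,0)\ \Big|\ v\cdot p_L-\tfrac12\ell v^2\in\mathbf Z\Big\},\tag{4.2}$$
by the construction of ref. [3]. The roots of $G'$ are the purely left-moving roots of $\Gamma'$.

Now let $U$ be arbitrary and suppose that $L$ has a root $\beta$. The sum of vertex operators over the $g$-orbit of $\beta$ is a current of $G_0$. In a primitive sector the vertex operator of $\beta$ is a nonzero constant, times an invertible cocycle matrix, times a normal ordered exponential of twisted oscillators [11]. The exponential has expectation value one in the oscillator vacuum, and all members of the orbit have the same zero mode. The zero mode of this current is therefore invertible on the $d$ ground states.

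Thus $G_0$ acts nontrivially on the ground states, and some of them carry a nonzero $\mathfrak t$-charge. If $\alpha=0$ occurred in (3.2), all the ground states would be neutral. Consequently
$$R\ne\emptyset\quad\Longrightarrow\quad h_\nu<h,\ \text{ and no primitive sector contains a neutral current.}\tag{4.3}$$

## 5. Models with Intertwining Currents

It remains to treat the models of table 1 with $U\notin W$. The pairs $(10,8)$, $(10,16)$ and $(20,16)$ were settled in subsect. 2.3.

### 5.1. Lattices without roots

If $R$ is empty, then $\mathfrak t=0$, and (4.1) gives $G'=U(1)^T$. Hence $T\le D$, and the model is a torus model exactly when $T=D$. For $D=24$ the lattice is the Leech lattice, and $T=D$.

Let $N$ be a prime power. If $h<1$, the primitive sectors alone contribute $\varphi(N)dP_n(\kappa)\ge D$ currents. So $T=D$, $\kappa=1$ and $d=1$. This leaves
$$(N,D)=(2,8),\ (3,12),\ (4,16),\ (5,16),\ (7,18),\ (11,20),\ (23,22).$$
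Here $a=n$, and $D+a\le24$ in each case.

If $h=1$, then $(N,D)=(2,16)$, $(3,18)$ or $(5,20)$, and $T=(p-1)d$. The bound $T\le D$ reads $a\ge8$, 5 or 3, respectively. Since $n-a$ is even, equality holds exactly when $D+a\le24$.

Now we use a lemma of Gaberdiel, Hohenegger and Volpato, whose proof was completed by Zheng [17]. Suppose that an even lattice $L$ without roots has a group of isometries with no invariant vector, acting trivially on $L^*/L$. Then $L$ embeds primitively in the Leech lattice if and only if its rank plus the minimal number of generators of $L^*/L$ is at most 24.

Therefore *a model of table 1 without roots is a torus model if and only if $L$ is a primitive sublattice of the Leech lattice.* For prime $N$ this recovers the nine lattices singled out in ref. [6]. Most of the cases with $D=24$ appear in ref. [7].

### 5.2. Lattices with roots, $N$ prime or $D=24$

Here every twisted current lies in a primitive sector. By (4.1) and (4.3), $\operatorname{rank}G'=\operatorname{rank}G_0<D$, so the model is not a torus model.

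Since $h_\nu<h\le1$, eq. (3.3) applies. A current in (3.2) has $\alpha\ne0$, and any oscillator adds at least $1/k$ to its weight, so no oscillator can be excited. The roots of $G'$ are thus the roots of $G_0$ together with
$$\{\alpha\in\pi(L)+\ell v\mid\alpha^2=2/k\},\qquad(\ell,N)=1,\tag{5.1}$$
where $v$ is given by (3.6).

For prime $N$ we have $1-1/p\le h_\nu<h\le1$ and $ph\in\mathbf Z$, which force $h=1$. Such models therefore require $(N,D)=(2,16)$, $(3,18)$ or $(5,20)$.

As an example, let $\Lambda=A_{15}^+\oplus\mathbf Z$, where $A_{15}^+$ is the unimodular lattice of rank 15 without unit vectors [18]. Let $\xi$ be a characteristic vector of $\Lambda$, and take
$$L=\sqrt2\,\Lambda+\mathbf Z\,\xi/\sqrt2,\qquad U=-1 .$$
Characteristic vectors of $\Lambda$ have norm divisible by 8, so $L$ is even and $R=A_1$. The dual consists of the vectors $x/\sqrt2$ with $x\in\Lambda$ of even norm, so (2.2) and (2.4) hold. Here $\det L=2^{14}$, $d=2$ and $\dim G'=3$. Since $\operatorname{rank}S=15$, the symmetry $G_0=U(1)$ is enlarged to $SU(2)$ at level 16.

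### 5.3. Lattices with roots, $N=4$, 9 and 25

Put $N=p^2$. Then $D=24p/(p+1)$, and $h=3/4$, $7/9$, $21/25$ for $p=2,3,5$. If $\nu$ had order $p^2$, eq. (3.3) would give $h_\nu\ge1-1/p^2\ge h$, contrary to (4.3). So $\nu$ has order $p$. From (3.4) and $h_\nu<h$ we get
$$\operatorname{rank}S=D\,\frac{p-1}{p},\qquad\dim\mathfrak t=\frac Dp.\tag{5.2}$$

The element $U^p$ lies in $W$, has order $p$ and has no fixed direction. Hence $R$ has rank $D$, and its components are of the following types [3]: $A_1$, $D_{2j}$, $E_7$, $E_8$ for $p=2$; $A_2$, $E_6$, $E_8$ for $p=3$; and $A_4$, $E_8$ for $p=5$.

On a component which it preserves, $\nu$ is trivial, except that it may reflect one direction of a $D_{2j}$ with $j\ge2$. On a $p$-cycle of components it rotates the fraction $(p-1)/p$ of the directions. By (5.2) all components lie in $p$-cycles. Thus $R$ consists of $p$ copies of a root system $X$, permuted cyclically by $\nu$. We also write $X$ for its root lattice, which obeys $pX^*\subset X$, and $\rho_X$ for its Weyl vector.

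Next, $\hat\nu^p=1$. For odd $p$ this is (2.3). For $p=2$, the equation $d_\nu=1$ says $S=2S^*$. Then $S/\sqrt2$ is unimodular of rank 8 without unit vectors, so $S=\sqrt2E_8$. It follows that $P\cdot\nu P=P^2-\frac12(P-\nu P)^2$ is even, and (2.3) applies again.

Hence $g^p$ is the shift by $pv=(y,\dots,y)$. The theorem of ref. [15], applied to $U^p$, gives $y\in w\rho_X/p+X^*$ for some Weyl element $w$, so $py\in\rho_X+X$. Define
$$K=\{x_1+\dots+x_p\mid(x_1,\dots,x_p)\in L\}\supset X .$$
Then $pv\in\pi(L)$ if and only if $\rho_X\in K$.

Suppose that $\rho_X\notin K$. Currents in the $g^{jp}$-sector have charges in $\pi(L)+jpv$. Since $p^2v\in L$, this set does not contain zero for $0<j<p$. By (4.1) and (4.3), $\operatorname{rank}G'=D/p$.

Suppose instead that $\rho_X\in K$. By (3.2) the $g$-sector and the $g^{1+p}$-sector then contain currents with the same nonzero charges. Roots have multiplicity one, so $\mathfrak t$ is not a Cartan subalgebra of $G'$. There must be a neutral twisted current, and by (4.3) it lies in some $g^{jp}$-sector.

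Now the orbifold by the shift $g^p$ is a torus model, on which $g$ acts with order $p$. Its invariant currents are those of $G'$ in the sectors $g^{jp}$ with $0\le j<p$, so they have rank greater than $D/p$. In the normal form (3.1) of this action, the rotated lattice therefore has rank less than $D(p-1)/p=24(p-1)/(p+1)$. By (3.5) it vanishes. The invariant currents thus have rank $D$, and so does $G'$.

The model is therefore a torus model if and only if $\rho_X\in K$. For $p=3$ and 5 both $2\rho_X$ and $p\rho_X$ lie in $X$, so this always holds. In the $\mathbf Z_{25}$-model of subsect. 2.3, for example, $U(1)^4$ is enlarged to a group of rank 20 and dimension 120.

For $p=2$ we write $S=\{(x,-x)\mid x\in E_8\}$. If $(x,y)\in L$, then $(x,-y)\in L$, because $-1$ lies in the Weyl group of $X$. Applying $1-\nu$ to both vectors gives $x\pm y\in E_8$. Hence $X\subset K\subset E_8$.

The lattice $K$ has no roots outside $X$. Indeed, let $(x,y)\in L$ with $(x+y)^2=2$. Evenness of $L$ gives $(x-y)^2\equiv2\bmod4$. Adding vectors of $S$ changes $x-y$ by any element of $2E_8$, and each class of $E_8/2E_8$ of norm $2\bmod4$ contains a root. We may thus assume $(x-y)^2=2$. Then $(x,y)$ is a root of $L$, and $x+y\in X$.

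There are seven possibilities for $X$.

- For $E_8$, $D_8$ and $D_4^2$ we have $\rho_X\in X$.
- For $E_7A_1$, $D_6A_1^2$ and $D_4A_1^4$ every nonzero class of $E_8/X$ contains a root. So $K=X$, and $\rho_X\notin K$.
- For $A_1^8$ the only nonzero class without a root is that of $\rho_X$. So $\rho_X\notin K$ exactly when $K=X$.

When $K=X$ we have $L=S+(X\oplus X)$. Up to Weyl conjugation, the $\mathbf Z_4$-models which are not torus models are therefore
$$L=\{(x,y)\in E_8\oplus E_8\mid x+y\in X\},\qquad U(x,y)=(-y,x),\tag{5.3}$$
with $X=E_7A_1$, $D_6A_1^2$, $D_4A_1^4$ or $A_1^8$. All four obey (2.2) and (2.4), since $L^*$ is generated by $E_8\oplus E_8$ and the vectors $(z,z)$ with $z\in X^*$. Their symmetries have rank 8 and the dimensions shown in table 2. In the first model $G'=E_8$. The roots from its primitive sectors have norm $2/k=1$, so the level is 2.

### 5.4. The classification

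Collecting these results, we find that *a model of table 1 is equivalent to a torus model except in the following two cases, in which it is not.*

**(a)** *$(N,D)=(2,16)$, $(3,18)$, $(5,20)$ or $D=24$; the twist $U$ is not in the Weyl group of $L$; and $L$ is not a primitive sublattice of the Leech lattice.* If $L$ has roots, $G'$ has the rank of $G_0$ and the additional roots (5.1). Otherwise $G'=U(1)^T$ with $T<D$.

**(b)** *$N=4$, and $(L,U)$ is one of the four pairs (5.3).* Then $\operatorname{rank}G'=8$.

A model outside table 1 has $G'=G_0$, and it is a torus model exactly when $U\in W$. Since $h\le D/16$, every model with $D<16$ belongs to table 1. Hence *every model with $D<16$ is a torus model*, and the examples above show that this bound is sharp.

## 6. Twists with Fixed Directions and Shifts

Let $\sigma$ be any level-matched symmetry of prime order $p$ of a torus model which fixes all $\bar\partial X_R$. In the normal form (3.1), the shift $v$ may now have a right-moving part.

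A twisted current requires $h_\nu\le1$. Thus either $\nu=1$, or $(p,\operatorname{rank}S)$ is one of the ten pairs in (3.4), or it is $(2,16)$, $(3,18)$ or $(5,20)$. This holds however large $D$ is.

Eq. (4.1) remains valid, with $\dim\mathfrak t=D-\operatorname{rank}S$. Let $\Gamma^\nu$ be the invariant lattice. A neutral current in the $\sigma^\ell$-sector has zero momentum along $\Gamma^\nu$, which requires $\ell v\in(\Gamma^\nu)^*$. The relation $\sigma^p=1$ gives $pv\in(\Gamma^\nu)^*$. Neutral twisted currents can therefore exist only if $v\in(\Gamma^\nu)^*$, that is, only if $\sigma$ is itself a standard lift of $\nu$.

In that case level matching for $\sigma$ is the condition (2.4) for $(\Gamma(S),\nu)$, because $S$ and $\Gamma^\nu$ have opposite discriminant forms. The neutral currents are counted by the number $T$ of this model, which has no roots. The rank of $G'$ equals $D$ exactly when $T=\operatorname{rank}S$, and subsect. 5.1 decides when this happens. For prime order, level matching places $(p,\operatorname{rank}S)$ in table 1 precisely when $\operatorname{rank}S<24$.

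We conclude that *the orbifold by $\sigma$ is a torus model if and only if either $\sigma$ is conjugate to a shift, or it is conjugate to a standard lift whose rotated lattice $S$ is a primitive sublattice of the Leech lattice of rank less than 24.*

## 7. Discussions

The bound $D\le24$ observed in ref. [3] holds for all Narain lattices and all orders. Six pairs $(N,D)$ must be added to those realized there, namely $(25,20)$ and $(N,24)$ with $N=14,21,26,35,39$. The number of intertwining currents depends only on $N$, $D$ and $\det L$.

The torus-orbifold equivalence extends beyond Weyl group twists through twisted currents which commute with $\mathfrak t$. If $L$ has no roots, these supply the whole Cartan subalgebra, and $L$ must come from the Leech lattice. The $\sqrt2E_8$ model of ref. [3] is the smallest example. If $L$ has roots, they can come only from non-primitive sectors, and this requires $N=4$, 9, 20 or 25.

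Each row of table 1 contains finitely many lattices $L$, since $\det L\le p^n$ or $\det L=1$. We have not enumerated them, as the formulae apply to each directly. Eqs. (4.2) and (5.1) and subsect. 5.1 give $G'$ explicitly, except for twists of order 4, 9, 20 and 25 outside the Weyl group of a lattice with roots. For those we have given its dimension and rank. Composite orders with fixed directions, lifts whose order is doubled by (2.3), and the supersymmetry enhancement also studied in ref. [3] are not covered by the classification.

## Appendix

We compute the traces used in subsect. 2.3. Let $Z(g^\ell,g^m)$ be the partition function of the $g^\ell$-sector with $g^m$ inserted, and let $\theta$ be the theta function of $\Gamma_0$. With $q=e^{2\pi i\tau}$,
$$Z(1,g)=f(\tau)\,\overline{\theta(\tau)/\eta(\tau)^D},\qquad f(\tau)=q^{-D/24}\prod_{m\ge1}\det(1-Uq^m)^{-1}.$$
If $\gamma\in SL(2,\mathbf Z)$ has lower row $(\ell,m)$, then $Z(g^\ell,g^m;\tau)=Z(1,g;\gamma\tau)$. Since $Z(1,g^s)=Z(1,g)$ for $(s,N)=1$, it follows for coprime $\ell,m$ that
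$$Z(g^{s\ell},g^{sm})=Z(g^\ell,g^m).\tag{A.1}$$
It is therefore enough to treat one sector of each order.

**(a) $N=p^2$.** Here $n=24/(p^2-1)$, $D=np(p-1)$ and $f=(\eta(p\tau)/\eta(p^2\tau))^n$. Let $\gamma$ have rows $(A,B)$ and $(p,j)$, with $0<j<p$. From $p\gamma\tau=A-1/(p\tau+j)$ and $p^2\gamma\tau=pA-1/(\tau+j/p)$ we obtain
$$f(\gamma\tau)=p^{n/2}\,e^{\pi in(A+j-pA)/12}\Big(\frac{\eta(p\tau)}{\eta(\tau+j/p)}\Big)^n .$$

The transformation laws of $\eta$ and $\theta$ are [19]
$$\eta(\gamma\tau)=e^{\pi i\left(\frac{A+j}{12p}-s(j,p)\right)}\big(-i(p\tau+j)\big)^{1/2}\eta(\tau),\qquad\theta(\gamma\tau)=\chi(j)(p\tau+j)^{D/2}\theta(\tau).$$
Here $s(j,p)$ is the Dedekind sum, and we used that the level of $\Gamma_0$ divides $p$. The character $\chi$ is trivial for $p=2$. For $p=3$ and 5 it is the Legendre symbol, since $a$ is odd.

The dependence on $A$ cancels in the product. The leading coefficient, which is the trace of $g^j$ on the (1,0) states of the $g^p$-sector, is
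$$t_j=p^{n/2}(-i)^{D/2}\chi(j)\,e^{2\pi ij/p}\,e^{-\pi iDs(j,p)} .$$
We have $s(1,2)=0$, $s(\pm1,3)=\pm\frac1{18}$, $s(\pm1,5)=\pm\frac15$ and $s(\pm2,5)=0$. The Gauss sums $\sum_j\chi(j)e^{2\pi ij/p}$ equal $-1$, $i\sqrt3$ and $\sqrt5$ for $p=2,3,5$. Hence $\sum_jt_j=-16$, $-9$ and $-5$, which is $-pn$ in each case.

**(b) $D=24$ and $\omega(N)=3$.** The right-moving factor is modular invariant and can be dropped. Let $N=rM$ with $r$ prime. The $g^r$-sector has one ground state, of weight $1-1/M$. Its (1,0) states are obtained by applying one oscillator. Since $U^M$ has no fixed direction, none of them is physical if $g^M$ has the eigenvalue $\lambda=1$ on the ground state.

For odd $r$, take $s\equiv1\bmod M$ and $s\equiv2\bmod r$ in (A.1). This gives $Z(g^r,g^M)=Z(g^r,g^{2M})$, so $\lambda=\lambda^2=1$.

For $r=2$, let $f_2$ be the function $f$ belonging to $g^2$. The identity $\Phi_{2M}(x)=\Phi_M(x^2)/\Phi_M(x)$ gives $f(\tau)=f_2(2\tau)/f_2(\tau)$. Put $z=Z(g^2,1)=Z(g^4,1)=q^{-1/M}+\cdots$, and let $\gamma$ have rows $(A,B)$ and $(2,M)$. Then $f_2(\gamma\tau)=z(\tau)$. The point $2\gamma\tau$ is the image of $2\tau$ under the matrix with rows $(A,2B)$ and $(1,M)$, so $f_2(2\gamma\tau)=z(2\tau)$. Therefore
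$$Z(g^2,g^M)=z(2\tau)/z(\tau)=q^{-1/M}+\cdots,$$
and again $\lambda=1$.

## Tables

**Table 1.** All pairs $(N,D)$ with intertwining currents, and the number $T$ of these currents. Several values of $D$ and $T$ in one row are listed in corresponding order. For $N$ a power of $p$, $d=(p^{D/\varphi(N)}/\det L)^{1/2}$.

| $N$ | $D$ | $T$ |
|---|---|---|
| 2 | 8, 16 | $8d,\ d$ |
| 3 | 6, 12, 18 | $18d,\ 12d,\ 2d$ |
| 4 | 16 | $24d-8$ |
| 5 | 4, 8, 12, 16, 20 | $20,\ 40d,\ 36d,\ 16d,\ 4d$ |
| 7 | 6, 12, 18 | $42,\ 60d,\ 18d$ |
| 9 | 18 | $72d-6$ |
| 10 | 8, 16 | $224,\ 448$ |
| 11 | 10, 20 | $110,\ 20d$ |
| 13 | 12 | 132 |
| 17 | 16 | 112 |
| 19 | 18 | 90 |
| 20 | 16 | 472 |
| 23 | 22 | 22 |
| 25 | 20 | 116 |
| 6, 10, 14, 15, 21, 26, 35, 39 | 24 | 24 |

**Table 2.** The four pairs (5.3), which give the $\mathbf Z_4$-models with intertwining currents that are not torus models.

| $X$ | $d$ | $\dim G_0$ | $\dim G'$ | $\operatorname{rank}G'$ |
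|---|---|---|---|---|
| $E_7A_1$ | 8 | 64 | 248 | 8 |
| $D_6A_1^2$ | 4 | 32 | 120 | 8 |
| $D_4A_1^4$ | 2 | 16 | 56 | 8 |
| $A_1^8$ | 1 | 8 | 24 | 8 |
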